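\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\I}{\mathbb I}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rp}{\R\mathrm P}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Separating morphisms of real K3 and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Ahlfors' theorem for real surfaces with numerically trivial
canonical class: a topological criterion decides which ample classes come from a finite
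morphism to the plane whose fibers over the real points are entirely real. Polarized real
K3-surfaces having such a morphism form twelve deformation classes. As a by-product, we
obtain a congruence modulo~8 which holds for these morphisms on an arbitrary surface.
\end{abstract}

\maketitle

\begin{flushright}
{\sl ``Was wirklich ist, das ist vern\"unftig.''}\\
G.~W.~F.~Hegel
\end{flushright}

\section{Introduction}

\subsection{The problem and the principal results}
A real algebraic curve can sometimes be spread over the projective line in such a way that
all the points lying over real points are real. Such a morphism is called \emph{separating},
or \emph{real-fibered}. By a theorem of L.~Ahlfors \cite{Ah}, its existence is a purely
topological matter: it exists if and only if the real locus divides the complex one. The
definition makes sense for finite morphisms $X\to P^n$ in any dimension, and it includes the
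projections of hyperbolic varieties from their centers of hyperbolicity.

M.~Kummer and E.~Shamovich \cite{KS} discovered that starting from dimension two these
morphisms are much more rigid. They are unramified along the real locus, so that the real locus
of a separating surface consists of spheres and projective planes, and its Euler characteristic
is the degree of the morphism. M.~Kummer, C.~Le~Texier, and M.~Manzaroli \cite{KLM} raised the
problem of characterizing the varieties which have a separating morphism, pointed out that no
topological characterization like that of Ahlfors is known, and solved the problem for del Pezzo
surfaces. They also observed, on the example of a quartic, that for K3-surfaces the topological
type of the real locus does not contain the answer.

In this paper we solve the problem for all the surfaces with numerically trivial canonical
class. Abelian and bielliptic surfaces are never separating. On a K3 or an Enriques surface
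$X$, an ample real class $h$ is the pull-back of a line under a separating morphism if and only if
\[
X(\R)\cong sS^2\sqcup r\Rp^2,\qquad h^2=2s+r,\qquad h=[X(\R)]\ \text{ in } H^2(X;\Z/2),
\]
where $r=0$ in the first case and $r=4$ in the second (see Theorem \ref{criterion}). The last of
the three conditions says that $X$ is of type $\mathrm I_{\mathrm{rel}}$ in the sense of O.~Viro
\cite{Vi}, and it plays the role of the dividing property of a curve.

We then make the answer explicit. For K3-surfaces, the period map turns the criterion into a
question on characteristic vectors of unimodular lattices. We find that separating polarized
K3-surfaces form exactly twelve deformation classes, and that every number of spheres from 1 to
10 occurs (see Theorem \ref{K3-classes}). For Enriques surfaces without smooth rational curves
the polarization can be eliminated altogether: such a surface is separating if and only if its
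real locus consists of four projective planes and some spheres (see Theorem \ref{Enriques}).

\subsection{A congruence modulo 8}
The condition $r=4$ is a special case of a general restriction. If an arbitrary surface $X$ has
a separating morphism of class $h$, then the number of projective planes in $X(\R)$ satisfies
\[
r\equiv Kh+4\chi(\OO_X)\mod 8
\]
(see Proposition \ref{mod8}). Modulo 4 this was proved in \cite[Theorem 3.3]{KLM}. It is the
additional binary digit that excludes the Enriques surfaces whose real locus consists of spheres
only. Our necessary conditions are not sufficient for arbitrary surfaces: this fails already
for $Kh=1$, see Section \ref{blowup}.

\subsection{Related results}
Separating morphisms of curves, their degrees, and the distribution of the degree among the
ovals are studied, for instance, in \cite{Ga}, \cite{Co}, \cite{KSh}, and \cite{Or}. The
reduction from a surface to its hyperplane section, which we use in Lemma \ref{net}, is taken
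from \cite{KLM}. In the del Pezzo case these sections turn out to be M-curves, and hence are
dividing for free. The same happens for Enriques surfaces. On a K3-surface they have to be
dividing (M$-2$)-curves, and the main point is to deduce this from the topology of the surface.
We do it by means of G.~Mikhalkin's extension \cite{Mi} of the classical congruences for plane
curves, which follows A.~Marin's approach \cite{Ma}. In the plane, the passage from a congruence
for (M$-2$)-curves to a totally real pencil goes back to V.~Rokhlin, see \cite{FL}.

The deformation classification of real polarized K3-surfaces in terms of lattice involutions,
as well as the arithmetics of these involutions, is due to V.~Nikulin \cite{Ni}. For real
Enriques surfaces we refer to \cite{DK} and \cite{DIK}.

\subsection{Plan of the paper}
In Chapter \ref{ch-separating} we derive the necessary conditions and state the three principal
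theorems. In Chapter \ref{ch-sections} we reduce the construction of a separating morphism to
finding a suitable pencil on a curve. Chapter \ref{ch-curves} determines the topology of the
relevant curves on K3-surfaces. Chapter \ref{ch-arithmetics} translates the necessary conditions
into the language of eigenlattices and enumerates the solutions, and Chapter \ref{ch-periods}
recalls how the periods convert them into deformation classes. The theorems are proved in Chapter
\ref{ch-back}, and Chapter \ref{ch-remarks} contains some examples and complements.

\subsection{Conventions and notation}
A \emph{real surface} is a connected nonsingular complex projective surface $X$ with an
anti-holomorphic involution $c$, whose fixed locus $X(\R)$ is always supposed to be nonempty.
The same letter $c$ stands for the induced involution in the cohomology, which we identify with
the homology by Poincar\'e duality. The canonical class is denoted by $K$.

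A \emph{polarization} is an ample real line bundle $h$, not necessarily primitive. Its Chern
class is also denoted by $h$, so that $c(h)=-h$. If $H^1(\OO_X)=0$, every algebraic class with
this property comes from a real line bundle, because $X(\R)\ne\varnothing$. A morphism
$f\colon X\to P^2$ is \emph{separating} if it is real, finite, and $f^{-1}(\Rp^2)=X(\R)$. The
surface $X$ and the polarization $f^*\OO(1)$ are then called separating as well.

We write $\U$ for the hyperbolic plane with the standard isotropic basis $u_1,u_2$, and
$\I_{p,q}$ for the lattice $p\la1\ra\oplus q\la-1\ra$. The lattice $M(2)$ is $M$ with the form
multiplied by 2.

\section{Separating surfaces}\label{ch-separating}

\subsection{Admissible polarizations}
We call a polarization $h$ of a real surface $X$ \emph{admissible} if the following conditions
are satisfied:
\begin{itemize}
\item[(A1)] $X(\R)$ consists of $s\ge0$ spheres and $r\ge0$ projective planes;
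\item[(A2)] $h^2=2s+r$;
\item[(A3)] $h=[X(\R)]$ in $H^2(X;\Z/2)$;
\item[(A4)] $r\equiv Kh+4\chi(\OO_X)\bmod 8$.
\end{itemize}
We shall use (A3) mostly through the Arnold lemma (see \cite{DIK}), which says that
\begin{equation}\label{Arnold}
x\cdot c(x)=x\cdot[X(\R)]\qquad\text{for all } x\in H^2(X;\Z/2).
\end{equation}

\begin{lemma}\label{A123}
A separating polarization satisfies {\rm(A1)--(A3)}.
\end{lemma}

\begin{proof}
According to \cite[Theorem 2.19]{KS}, a separating morphism $f$ is a local isomorphism at each
point of $X(\R)$. Hence $X(\R)\to\Rp^2$ is a covering of degree $h^2$, which gives (A1) and (A2),
as in \cite[Corollary 2.20]{KS}. For the same reason $f$ is transverse to $\Rp^2$, and so
$[X(\R)]=f^*[\Rp^2]$. The class $[\Rp^2]$ has odd square, and therefore coincides modulo 2 with
the class of a line.
\end{proof}

\subsection{The number of projective planes}

\begin{proposition}\label{mod8}
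A separating polarization satisfies {\rm(A4)}, and thus is admissible.
\end{proposition}

\begin{proof}
A finite morphism of nonsingular surfaces is flat, so $\mathcal E=f_*\OO_X$ is an algebraic vector
bundle of rank $h^2$ defined over $\R$. In the Grothendieck group of such bundles on $P^2$ we can
write
\[
[\mathcal E]=n_0[\OO]+n_1[\OO(-1)]+n_2[\OO(-2)],\qquad n_i\in\Z .
\]
Taking the Euler characteristics of $\mathcal E$ and $\mathcal E(-1)$ we find $n_0=\chi(\OO_X)$
and $n_2=\chi(\OO_X)+\frac12(h^2+Kh)$. Since $n_0+n_1+n_2=h^2$, it follows that
\begin{equation}\label{n1}
2n_1=h^2-Kh-4\chi(\OO_X).
\end{equation}

Now pass to the underlying real vector bundles over $\Rp^2$, and let $w$ be the generator of
$H^1(\Rp^2;\Z/2)$. The above decomposition shows that the total Stiefel--Whitney class of
$\mathcal E(\R)$ is $(1+w)^{n_1}$. On the other hand, the fiber of $\mathcal E(\R)$ at $y$ is the
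space of real functions on the set $f^{-1}(y)$. Each projective plane in $X(\R)$ contributes to
$\mathcal E(\R)$ a trivial line bundle. Each sphere contributes a trivial bundle of even functions
and a tautological bundle of odd ones. Thus $(1+w)^{n_1}=(1+w)^s$. The element $1+w$ has
multiplicative order 4, so $n_1\equiv s\bmod4$. It remains to substitute this and $h^2=2s+r$ into
\eqref{n1}.
\end{proof}

\begin{corollary}\label{r-values}
Let $X$ be a real surface with numerically trivial canonical class which has an admissible
polarization. Then either $X$ is a K3-surface and $r=0$, or $X$ is an Enriques surface and $r=4$.
On a K3-surface, {\rm(A4)} follows from {\rm(A1)}.
\end{corollary}

\begin{proof}
If $X$ is abelian or bielliptic, then $c$ lifts to an affine transformation of the universal
covering, and the components of $X(\R)$ are tori or Klein bottles. The real locus of a K3-surface
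is oriented by a real holomorphic 2-form, so $r=0$, while $\chi(\OO_X)=2$. For an Enriques surface
(A4) reads $r\equiv4\bmod8$, and the Smith inequality gives $3r\le16$.
\end{proof}

\subsection{Classification statements}

\begin{theorem}\label{criterion}
A polarization of a real surface with numerically trivial canonical class is separating if and
only if it is admissible.
\end{theorem}

Recall that a real surface in $P^n$ is \emph{hyperbolic} if its projection from some real subspace
of codimension 3 disjoint from it is separating.

\begin{corollary}
A linearly normal real surface in $P^n$ with numerically trivial canonical class is hyperbolic if
and only if its hyperplane class is admissible. \qed
\end{corollary}

If the real locus of a K3-surface consists of spheres, then the $(-1)$-eigenlattice of $c$ has the
form $M(2)$ with $M$ unimodular (see Section \ref{K3-lattices}), and we can regard a polarization
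as an element of $M$.

\begin{theorem}\label{K3-classes}
Real K3-surfaces with a separating polarization form twelve deformation classes. A class is
determined by the isomorphism type of the pair $(M,h)$, and these pairs are listed in Table 1.
\end{theorem}

\begin{table}[ht]
\caption{Separating polarizations of K3-surfaces}
\begin{tabular}{|c|c|c|c|}
\hline
number of spheres & degree & $M$ & $h$\\
\hline
$s=1,2,\dots,10$ & $2s$ & $\I_{2,10-s}$ & $(3,1;1,\dots,1)$\\
$8$ & $16$ & $\U\oplus\U$ & $2(u_1+u_2)$\\
$9$ & $18$ & $\I_{2,1}$ & $(3,3;3)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{Enriques}
A real Enriques surface which contains no smooth rational curves, real or imaginary, is separating
if and only if its real locus is $4\Rp^2$, $4\Rp^2\sqcup S^2$, or $4\Rp^2\sqcup2S^2$. Each of the
three cases occurs.
\end{theorem}

The proofs are completed in Chapter \ref{ch-back}.

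\section{Reduction to hyperplane sections}\label{ch-sections}

\subsection{Sections changing sign}
A real line bundle is trivial over a spherical component of the real locus, so it makes sense to say
that a real section changes sign on this component, or on an oval lying in it.

\begin{lemma}\label{sign}
Let $V$ be a space of real sections of a real line bundle on a connected nonsingular real variety.
Assume that the bundle is trivial over some components $Z_1,\dots,Z_m$ of the real locus. Then $V$
has a subspace of codimension at most $m$ whose nonzero elements change sign on each $Z_i$.
\end{lemma}

\begin{proof}
Choose a trivialization and a positive density on each $Z_i$, and take the sections whose $m$
integrals vanish. A nonzero section cannot vanish identically on $Z_i$, since $Z_i$ is Zariski dense.
\end{proof}

\begin{lemma}\label{odd}
If $h$ satisfies {\rm(A3)}, then the real line bundle $h(\R)$ has $w_1^2\ne0$ on each component
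$Z\cong\Rp^2$ of $X(\R)$.
\end{lemma}

\begin{proof}
The restriction of $h$ to $Z$ is the complexification of $h(\R)$. Therefore, modulo 2, we have
$w_1^2[Z]=h\cdot[Z]=[X(\R)]\cdot[Z]=\chi(Z)=1$.
\end{proof}

\subsection{Absence of base points}

\begin{lemma}\label{free}
If $h$ is an admissible polarization of a K3 or an Enriques surface, then $|h|$ has no base points.
\end{lemma}

\begin{proof}
An ample class on such a surface has base points only if there is an algebraic class $e$ with
$e^2=0$ and $eh=1$, see \cite{SD} and \cite[Theorem 4.4.1]{CD}. The class $e'=-c(e)$ has the same
properties. By \eqref{Arnold} and (A3), $ee'\equiv eh\equiv1\bmod2$. Both classes lie in the closure
of the positive cone, so $ee'\ge1$. The Hodge index theorem applied to $h$ and $e+e'$ gives
$2(ee')h^2\le4$, that is, $h^2=2$ and $ee'=1$. For an Enriques surface this is impossible, since
$h^2\ge r=4$. For a K3-surface $e-e'$ is a $(-2)$-class orthogonal to $h$. It is effective up to
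sign, which contradicts the ampleness.
\end{proof}

\begin{corollary}\label{curve}
Under the same assumption, $|h|$ contains a connected nonsingular real curve which meets every
component of $X(\R)$.
\end{corollary}

\begin{proof}
The space $H^0(X,h)$ has dimension $\chi(\OO_X)+\frac12h^2>s$. By Lemma \ref{sign}, some real section
changes sign on each sphere. This property is open, and so by the Bertini theorem we may assume that
its zero curve is nonsingular. The curve is connected since it is ample, and it meets the projective
planes by Lemma \ref{odd}.
\end{proof}

\subsection{From a pencil on a curve to a net on the surface}
The next lemma is a version of \cite[Theorem 1.5]{KLM} for polarizations which need not be very ample.

\begin{lemma}\label{net}
Let $h$ satisfy {\rm(A1)--(A3)}, and let $C=\{\varphi_0=0\}$ be a nonsingular real curve in $|h|$
having exactly one real component in each component of $X(\R)$. Assume that
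$\varphi_1,\varphi_2\in H^0(X,h)$ are real sections such that each of their nontrivial real linear
combinations changes sign on each of the $s$ ovals of $C$ lying in the spheres. Then
$f=(\varphi_0:\varphi_1:\varphi_2)$ is a separating morphism.
\end{lemma}

\begin{proof}
The component of $C(\R)$ in a projective plane is dual to $w_1(h(\R))$, so by Lemma \ref{odd} the
bundle $h(\R)$ is nontrivial on it. Thus each of the above combinations has at least one zero on
each of these $r$ components, and at least two on each of the $s$ ovals. Since $\deg h|_C=2s+r$,
these zeros are simple and there are no others. Consequently, $\varphi_1$ and $\varphi_2$ have no
common zero on $C$: it would be real, and some combination would have a multiple zero there. Hence
$f$ is a morphism. It is finite because $h$ is ample, and its degree is $2s+r$.

Let $S$ be one of the spheres and $O\subset S$ its oval. The map
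$(\varphi_1:\varphi_2)\colon O\to\Rp^1$ is an unramified double covering. So, after trivializing
$h(\R)$ over $S$, the vector $(\varphi_1,\varphi_2)$ makes one turn around the origin along $O$. The
normalized vector $(\varphi_0,\varphi_1,\varphi_2)$ defines a map $S\to S^2$ which sends the two discs
bounded by $O$ to opposite hemispheres and has degree $\pm1$ on their common boundary. This map is
onto, and hence every point of $\Rp^2$ has at least two preimages in $S$.

If $Z$ is one of the projective planes, then $f|_Z$ is onto as well. Otherwise $h(\R)|_Z$ would be
induced from a M\"obius band, contrary to Lemma \ref{odd}. Thus every point of $\Rp^2$ has at least
$2s+r$ real preimages, and there is no room for imaginary ones.
\end{proof}

\section{Curves on K3-surfaces with spherical real locus}\label{ch-curves}

In this chapter $X$ is a real K3-surface with an admissible polarization $h$. Thus $X(\R)$ consists
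of $s$ spheres, $h^2=2s$, and nonsingular curves in $|h|$ have genus $s+1$.

\subsection{A congruence for flexible curves}
By a \emph{flexible curve} we mean the zero set $F$ of a $C^\infty$-smooth $c$-equivariant section
$\varphi$ of $h$ such that $|\bar\partial\varphi|<|\partial\varphi|$ along $F$, and $F$ is connected
and has genus $s+1$. The involution $c$ reverses the natural orientation of $F$, so
$F(\R)=F\cap X(\R)$ consists of at most $s+2$ ovals (the Harnack inequality). The curve is
\emph{dividing} if $F\smallsetminus F(\R)$ is disconnected, or equivalently, if $F/c$ is orientable.

The kernels of $\partial\varphi+t\bar\partial\varphi$, $0\le t\le1$, deform the tangent planes of $F$
equivariantly to complex lines. Therefore the normal Euler numbers of the surfaces $A_j$ below are
given by the same formula, $\frac12F^2-2\chi(B_j)$, as in the algebraic case. Since $X$ is simply
connected and $[F]+[X(\R)]=0=w_2(X)$, Mikhalkin's theorem applies to $F$ and reads as follows.

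\begin{theorem}[Mikhalkin {\cite[Theorem 1 and Section 3.2]{Mi}}]\label{Mikhalkin}
The real locus $X(\R)$ is a union of two compact surfaces $B_1$, $B_2$ with
$\partial B_1=\partial B_2=B_1\cap B_2=F(\R)$ such that the closed surfaces $A_j=F/c\cup B_j$ are
characteristic in $X/c$. For $j=1,2$,
\[
\chi(B_j)\equiv\frac{F^2+\chi(X(\R))-\sigma(X)}4+\Br(q_j)\mod 8,
\]
where $\Br(q_j)$ is the Brown invariant of the Guillou--Marin form
$q_j\colon H_1(A_j;\Z/2)\to\Z/4$. \qed
\end{theorem}

All that we need to know about $q_j$ is that it is a quadratic refinement of the intersection form
(see \cite{GM}). If $A_j$ is a connected sum of $m\ge1$ projective planes, this form splits into $m$
forms of rank one, and so $\Br(q_j)$ is a sum of $m$ terms $\pm1$.

\begin{lemma}\label{flexible}
Assume that a flexible curve $F$ meets each of the spheres. Then
\begin{enumerate}
\item if $F$ has $s$ ovals, it is dividing;
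\item $F$ cannot have $s+1$ ovals.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $B_j$ has nonempty boundary, so $A_j$ is connected, and
$\chi(A_j)=\frac12\chi(F)+\chi(B_j)=\chi(B_j)-s$. As $F^2=\chi(X(\R))=2s$ and $\sigma(X)=-16$, Theorem
\ref{Mikhalkin} gives
\[
\Br(q_j)\equiv\chi(A_j)-4\mod8 .
\]
If there are $s$ ovals, then $B_1$ consists of $s$ discs, $\chi(A_1)=0$, and $\Br(q_1)=4$. On a Klein
bottle the Brown invariant is $0$ or $\pm2$. Hence $A_1$ is a torus, and $F/c$ is orientable.

If there are $s+1$ ovals, then one of the spheres is cut into two discs and an annulus, and each of the
others into two discs. One of the $B_j$ consists of $s+1$ discs. The corresponding $A_j$ is a projective
plane, for which $\Br(q_j)=\pm1$, whereas the congruence requires $-3$.
\end{proof}

\subsection{Elimination of M-curves}
The congruence by itself does not prohibit $s+2$ ovals. We show that an algebraic curve with that many
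ovals would have a flexible neighbor which is prohibited.

\begin{lemma}\label{noM}
A nonsingular real curve $C\in|h|$ meeting each of the spheres cannot have $s+2$ ovals.
\end{lemma}

\begin{proof}
Suppose that $C=\{\varphi=0\}$ has $s+2$ ovals. Call a sphere \emph{simple} if it contains only one of
them. At most $s-1$ spheres are simple.

First, we include $C$ in a convenient pencil. The restrictions of the sections of $h$ to $C$ form a space
of dimension $s+1$. By Lemma \ref{sign} applied to $C$, some real section $\varphi'$ changes sign on the
oval of each simple sphere. By Lemma \ref{free} we may perturb $\varphi'$ so that its zeros on $C$ are
simple, and then choose a real section $\varphi''$ not vanishing at these zeros. The morphism
$(\varphi:\varphi':\varphi'')\colon X\to P^2$ is finite. The pull-back of a line is reduced unless this
line is a component of the branch curve. There are finitely many such lines, and the image of $C$ is not
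among them. Replacing $\varphi'$ by $\varphi'+\varepsilon\varphi''$ moves the center of the pencil along
the image of $C$, so we may assume that it avoids all of them. As a result, the pencil spanned by $\varphi$
and $\varphi'$ has only reduced members and simple base points, and each simple sphere contains a base point.

Some real member of this pencil has a real singular point. Indeed, let $S$ be a sphere which is not simple,
and $\widetilde S$ its blow-up at the base points lying in it. In the absence of real singular points the
pencil defines a locally trivial fibration $\widetilde S\to\Rp^1$. Then $\chi(\widetilde S)=0$, so $S$ does
contain a base point. The corresponding exceptional circle is a section, and therefore the fibers are
connected. This contradicts the choice of $S$.

Let us move from $C$ along the real pencil until the first member $C_1$ having a real singular point, $p$.
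This point is an isolated singularity of $C_1$, and it is not a base point. The members immediately preceding
$C_1$ are nonsingular, and their real loci are isotopic to $C(\R)$. Take real local coordinates $x,y$ centered
at $p$ and trivialize $h$ near $p$ by $\varphi$. Then $C_1$ is given by an equation $g=0$, and a preceding
member, $C'$, by $g+\tau=0$, where $\tau$ is real and as small as we wish. Fix a Milnor ball $D$ for $g$ on which
$\varphi$ does not vanish, and consider the functions
\[
g_t=g+t_0+t_1x+t_2y,
\]
where $t=(t_0,t_1,t_2)$ runs over a sufficiently small ball in $\C^3$. The values of $t$ for which $\{g_t=0\}$
is singular in $D$ form a hypersurface $\Delta$, the image of a neighborhood of $p$ under the finite real map
$(x,y)\mapsto(xg_x+yg_y-g,\,-g_x,\,-g_y)$. A generic linear perturbation of $g$ has nondegenerate critical points
with distinct critical values. So, outside an analytic subset of complex dimension at most one, $\Delta$ is smooth
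and its points represent curves with a single node. The real locus of $\Delta$ has dimension two, since it contains
the image of the real points $(x,y)$. Hence there is a real path starting at $(\tau,0,0)$ whose first intersection
with $\Delta$ is a transversal crossing at such a general point. The node which appears there is real, being unique.
Let $t$ be a point of the path just after the crossing.

Choose a $c$-invariant cut-off function $\psi$ supported in $D$ and equal to 1 on a smaller concentric ball $D'$. Let
$F$ coincide with $C'$ outside $D$ and be given in $D$ by
\[
g+\tau+\psi\cdot(g_t-g-\tau)=0 .
\]
The function $g$ has no critical points on its zero set in the closure of $D\smallsetminus D'$. Therefore, if the ball
of parameters is small enough, the inequality $|\bar\partial|<|\partial|$ holds along the zero set in this shell for all
the values of $t$. The complement of $\Delta$ in the complex ball is connected, so $F$ is isotopic to $C'$. Thus $F$ is a
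flexible curve.

The real locus $F(\R)$ is obtained from $C'(\R)$ by one Morse modification, which on a sphere changes the number of ovals
exactly by one. It still meets every sphere: the simple ones contain base points, which lie outside $D$, and the others
contained at least two ovals. But $s+1$ ovals are prohibited by Lemma \ref{flexible}(2), and $s+3$ by the Harnack inequality.
\end{proof}

\begin{corollary}\label{dividing}
Every nonsingular real curve in $|h|$ meeting each of the spheres has exactly one oval in each of them and is dividing. \qed
\end{corollary}

\section{Arithmetics of admissible polarizations}\label{ch-arithmetics}

\subsection{Eigenlattices of K3-surfaces}\label{K3-lattices}
Let $X$ be a real K3-surface, $L=H^2(X;\Z)$, and $L_\pm=\{x\in L\mid c(x)=\pm x\}$. We recall the following facts from
\cite[Sections 3.6 and 3.10]{Ni}. The positive inertia indices of $L_+$ and $L_-$ are 1 and 2, and
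$L_\pm^*/L_\pm\cong(\Z/2)^a$ for some $a$. The Euler characteristic of $X(\R)$ is $24-2\rank L_-$, and its total Betti number is
$24-2a$. Hence $X(\R)$ consists of $s$ spheres if and only if $\rank L_-=a=12-s$, that is, if and only if $L_-=M(2)$ for a unimodular
lattice $M$ with inertia indices $(2,10-s)$. The lattices $M$ that occur are
\[
\I_{2,10-s}\quad(1\le s\le10)\qquad\text{and}\qquad\U\oplus\U\quad(s=8),
\]
and $M$ determines the involution $c$ up to conjugation. Finally, every automorphism of the discriminant form of $L_+$ lifts to $L_+$
\cite[Theorem 3.6.3]{Ni}, so every automorphism of $M$ extends to an automorphism of $(L,c)$.

We denote the product in $M$ by $\la x,y\ra=\frac12xy$.

\begin{lemma}\label{characteristic}
Assume that $X(\R)$ consists of $s$ spheres. A polarization $h$ is admissible if and only if $\la h,h\ra=s$ and $h$ is a characteristic
vector of $M$.
\end{lemma}

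\begin{proof}
The first condition is (A2). Since $L$ is unimodular, its orthogonal projection to $L_-^*=\frac12L_-$ is onto, and so the vectors $y=x-c(x)$,
$x\in L$, exhaust $M$. For them, $\la h,y\ra=hx$ and $\la y,y\ra=x^2-x\cdot c(x)\equiv x\cdot c(x)\bmod2$. By \eqref{Arnold}, the second condition
is (A3). Condition (A4) holds by Corollary \ref{r-values}.
\end{proof}

\subsection{Enumeration of characteristic vectors}

\begin{proposition}\label{orbits}
Up to isomorphism, the pairs $(M,h)$, where $M$ is as above and $h\in M$ is a characteristic vector with $\la h,h\ra=s$, are the twelve pairs of
Table 1.
\end{proposition}

\begin{proof}
The vectors in the table are characteristic and have the required square. The pairs are distinguished by $M$ and the divisibility of $h$. It remains to
show that there are no others.

Let $s\le8$. Both inertia indices of $M$ are at least 2, and by Wall's theorem \cite{Wa} the automorphism group of such a unimodular lattice acts transitively
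on the primitive vectors of a given square and a given type (characteristic or not). If $M$ is odd, then $h$ is not divisible by 2, and is primitive since $s<9$.
If $M=\U\oplus\U$, then $h=2h_0$, where $h_0$ is a primitive vector of square 2. In both cases there is a single orbit.

For $s=10$ the vectors of square 10 in $\I_{2,0}$ are $(\pm3,\pm1)$ and $(\pm1,\pm3)$, which form a single orbit.

Let $s=9$. If $h$ is not primitive, then $h=3h_0$ with $h_0$ characteristic of square 1. The complement of $h_0$ is even, unimodular and indefinite of rank 2, so
$M=\Z h_0\oplus\U$. If $h$ is primitive, then $N=h^\perp$ is an even lattice of rank 2 and determinant $-9$ with cyclic discriminant group. It represents zero, and so
has a basis with the Gram matrix $\left(\begin{smallmatrix}0&3\\3&2m\end{smallmatrix}\right)$, where $m$ can be reduced modulo 3. Cyclicity leaves $m=\pm1$. The group
$N^*/N$ is generated by the first vector $v$ of the dual basis, which has square $-\frac{2m}9$. The lattice $M$ is obtained from $\Z h\oplus N$ by adding $v+\frac j9h$ for
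some $j$, and the square of this vector is an integer only if $j^2\equiv2m\bmod9$. Hence $m=-1$ and $j\equiv\pm4\bmod9$. The two choices are interchanged by the automorphism
which is $-1$ on $N$ and fixes $h$.
\end{proof}

\subsection{Eigenlattices of Enriques surfaces}
Now let $X$ be a real Enriques surface. We denote by $L$ the group $H^2(X;\Z)$ modulo its torsion $\{0,K\}$. This is an even unimodular lattice with inertia indices $(1,9)$. As
before, $L_-^*/L_-\cong(\Z/2)^a$.

\begin{lemma}\label{E-lattice}
If $X(\R)\cong4\Rp^2\sqcup sS^2$, then $s\le2$ and $L_-\cong\U\oplus(2-s)\la-2\ra$.
\end{lemma}

\begin{proof}
The Lefschetz formula gives $4+2s=12-2\rank L_-$, so $\rank L_-=4-s$. The positive inertia index of $L_-$ is 1, since it contains an ample class. By the Borel--Swan inequality
(see \cite{DIK}),
\[
12+2s=\dim H^*(X(\R);\Z/2)\le\dim H^1\bigl(\Z/2;H^*(X;\Z/2)\bigr).
\]
The degrees other than two contribute 4 to the right-hand side. The space $H^2(X;\Z/2)$ has an invariant filtration with the quotients $\Z/2$, $L/2L$, $\Z/2$, and so contributes at most
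$1+(10-2a)+1$. Thus $a\le2-s$.

For an even lattice $a\equiv\rank L_-\bmod2$. If $s=0$, the signature $-2$ is not divisible by 4, so the discriminant form is nontrivial and takes non-integer values. Hence $a=2-s$ in all the
cases, and $L_-$ has the same invariants as $\U\oplus(2-s)\la-2\ra$. These invariants determine an indefinite even 2-elementary lattice \cite[Theorem 3.6.2]{Ni}.
\end{proof}

\begin{proposition}\label{E-class}
If $X(\R)\cong4\Rp^2\sqcup sS^2$, then there is a class $h\in H^2(X;\Z)$ which satisfies $c(h)=-h$, {\rm(A2)}, and {\rm(A3)}.
\end{proposition}

\begin{proof}
Let $d_i$ be the generators of the summands $\la-2\ra$ in Lemma \ref{E-lattice}, and put $\bar h=2(u_1+u_2)+\sum d_i$. Then $\bar h^2=4+2s$. For $x\in L$ the vector $y=x-c(x)$ belongs to $2L_-^*$,
so $y=2u+\sum m_id_i$ with $u\in\U$ and $m_i\in\Z$. Modulo 2 we have
\[
\bar hx=\tfrac12\bar hy\equiv\sum m_i,\qquad x\cdot c(x)\equiv\tfrac12y^2\equiv\sum m_i .
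\]
By \eqref{Arnold}, for any lift $h\in H^2(X;\Z)$ of $\bar h$ the class $h+[X(\R)]\in H^2(X;\Z/2)$ is orthogonal to the reductions of all the integral classes. These reductions form a hyperplane, whose
orthogonal complement is spanned by the nonzero class $K\bmod2$. Hence one of the two lifts satisfies (A3). For this lift $h+c(h)$ is a torsion class with trivial reduction modulo 2, and so it is zero.
\end{proof}

\section{Deformation classes and periods}\label{ch-periods}

\subsection{The real period space}
We need the following form of Nikulin's classification \cite[Theorem 3.10.1]{Ni}. Since our polarizations may be neither primitive nor very ample, we recall the argument.

\begin{proposition}\label{periods}
Let $(L,c)$ be one of the involutions of Section \ref{K3-lattices}, and $h\in L_-$ a vector with $h^2>0$. The real polarized K3-surfaces whose cohomology is isomorphic to the triple $(L,c,h)$ exist and
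form one deformation class.
\end{proposition}

\begin{proof}
By the strong Torelli theorem and the surjectivity of the period map (see \cite{BHPV}), the marked K3-surfaces on which $h$ is ample have a fine moduli space. It consists of the lines
$\C\omega\subset h^\perp\otimes\C$ with $\omega^2=0$ and $\omega\bar\omega>0$ which are not orthogonal to any $(-2)$-vector $\delta\in h^\perp$. The involution $c$ is induced by a real structure if and only if it
maps this line to its conjugate, and then the real structure is unique. Such lines are generated by $\omega=\omega_++i\omega_-$, where
\[
\omega_+\in L_+\otimes\R,\qquad\omega_-\in(L_-\cap h^\perp)\otimes\R,\qquad\omega_+^2=\omega_-^2=1 .
\]
These pairs, taken up to a common sign, form two copies of a product of two hyperbolic spaces (the second factor is a point if $s=10$). The copies are interchanged by the automorphism $-c$ of $(L,c,h)$.

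If both projections of $\delta$ to $L_\pm\otimes\R$ are nonzero, then $\delta$ excludes a subset of codimension at least two. Otherwise $\delta\in L_+$ or $\delta\in L_-$, and it excludes the mirror of a reflection which
is an automorphism of $(L,c,h)$. The excluded subsets form a locally finite family, so their complement is nonempty, and its components correspond to the chambers cut out by the mirrors. In each copy the reflections permute
these chambers transitively. Thus all the components differ only by a change of the marking.
\end{proof}

\section{Back to separating morphisms}\label{ch-back}

\subsection{Proof of Theorem \ref{criterion}}
The necessity is Proposition \ref{mod8}. Let $h$ be admissible. By Corollary \ref{r-values}, $X$ is a K3 or an Enriques surface, and we take a curve $C=\{\varphi_0=0\}$ given by Corollary \ref{curve}.

Assume that $X$ is a K3-surface. By Corollary \ref{dividing}, $C$ is a dividing curve of genus $s+1$ with one oval $O_i$ in each sphere. The adjunction by means of a real holomorphic 2-form identifies the real sections of
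$h|_C$ with the real holomorphic 1-forms on $C$. They form a space of dimension $s+1$, and all of them extend to real sections over $X$, since $H^1(\OO_X)=0$. Orient the ovals as the boundary of one of the halves of $C$. By the
Stokes formula,
\[
\int_{O_1}\theta+\dots+\int_{O_s}\theta=0
\]
for each holomorphic 1-form $\theta$. Thus the vanishing of all these periods imposes at most $s-1$ conditions, and there is a two-dimensional space of real forms which satisfy them. Each nonzero form in it changes sign on each
oval. It remains to extend a basis of this space to $X$ and apply Lemma \ref{net}.

Assume that $X$ is an Enriques surface. Then $h^2=2s+4$, the curve $C$ has genus $s+3$, and it meets each of the $s+4$ components of $X(\R)$. By the Harnack inequality it has exactly one real component in each of them. Since
$\dim H^0(X,h)=s+3$, the restrictions of real sections to $C$ form a space of dimension $s+2$. Lemma \ref{sign} applied to the $s$ ovals in the spheres provides a two-dimensional subspace, to which Lemma \ref{net} applies. \qed

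\subsection{Proof of Theorem \ref{K3-classes}}
By Theorem \ref{criterion} and Lemma \ref{characteristic}, a real polarized K3-surface is separating if and only if its real locus consists of $s$ spheres and $h$ is a characteristic vector of square $s$ in $M$. The isomorphism type of
$(L,c,h)$ is a deformation invariant, and by Proposition \ref{periods} each type corresponds to exactly one deformation class. According to Section \ref{K3-lattices}, it carries the same information as the isomorphism type of $(M,h)$.
These pairs are enumerated in Proposition \ref{orbits}. \qed

\subsection{Proof of Theorem \ref{Enriques}}
The necessity follows from Proposition \ref{mod8}, Corollary \ref{r-values}, and Lemma \ref{E-lattice}. Conversely, let $h$ be the class from Proposition \ref{E-class}. It is algebraic, as is every integral class on an Enriques surface.
In the absence of smooth rational curves all the curves on $X$ have nonnegative square, so by the Hodge index theorem and the Nakai criterion one of $\pm h$ is ample. It is admissible, and Theorem \ref{criterion} applies.

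The three topological types appear in the list of real Enriques surfaces in \cite{DK}. The surfaces containing a smooth rational curve form a countable union of hypersurfaces in the smooth local deformation space. Such a union cannot contain
the real locus of this space, and so a very general small real deformation has no smooth rational curves. \qed

\section{Concluding remarks}\label{ch-remarks}

\subsection{Projective models}
For $s=1$ and $s=2$ the first row of Table 1 contains the familiar examples: the double planes $w^2=p$ with a positive sextic $p$, and the quartics consisting of two nested spheres. The last two rows are represented by surfaces of the same small
degrees, although with a multiple polarization. For instance, let a nonsingular real quartic in $P^3$ consist of eight spheres which together are homologous to zero modulo 2 in the complexification. Then twice the hyperplane class is admissible. Hence
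there is a real net of quadrics any two distinct real members of which meet the quartic at 16 real points.

\subsection{The role of the canonical class}\label{blowup}
Theorem \ref{criterion} is destroyed by a single blow-up. Let $f\colon X\to P^2$ be a nonsingular double plane $w^2=p$ with a positive sextic $p$, so that $X(\R)$ is a sphere. Blow up a real point whose image lies on no tritangent of the sextic, and put
$h'=f^*\OO(1)-E$, where $E$ is the exceptional curve. Then $(h')^2=Kh'=1$. The lines through the image of the point give a pencil in $|h'|$ all of whose members are irreducible, and so $h'$ is ample. The new real locus is $\Rp^2$, condition (A3) follows from
\eqref{Arnold}, and (A4) reads $1\equiv1+8$. Thus $h'$ is admissible. However, a separating morphism would have degree one, while the surface is not rational. A characterization of separating surfaces with $Kh>0$ has to involve something else, and this case
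remains open.

\subsection{Higher dimensions}
The proof of Proposition \ref{mod8} works for a separating morphism $X\to P^n$ of a nonsingular variety of any dimension $n\ge2$. Write $\chi(X,th)=\sum_{i=0}^nn_i\binom{t+n-i}{n}$, and let $s$ be the number of spheres in $X(\R)$. Comparing the two expressions for
the class of $f_*\OO_X$ in $KO(\Rp^n)$ and using Adams' computation of this group \cite{Ad}, we get
\[
s\equiv n_1+n_3+n_5+\dots\mod 2^{\phi(n)},
\]
where $\phi(n)$ is the number of integers $0<j\le n$ congruent to $0$, $1$, $2$, or $4$ modulo 8.

\end{document}
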